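\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dop}{\Delta^{\op}}
\newcommand{\xF}{\mathbb{F}}
\newcommand{\xFeq}{\xF^{\simeq}}
\newcommand{\DFop}{\Delta_{\xF}^{\op}}
\newcommand{\tDFop}{\widetilde{\Delta}_{\xF}^{\op}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
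\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tE}{\widetilde{\cE}}
\newcommand{\tM}{\widetilde{\cM}}
\newcommand{\tZ}{\widetilde{\cZ}}
\newcommand{\hM}{\widehat{\cM}}
\newcommand{\Vo}{\cV^{\otimes}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Opd}{Opd}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\COLL}{COLL}
\DeclareMathOperator*{\colim}{colim}

\title{$\infty$-Operads as Associative Algebras: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

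\begin{abstract}
Haugseng showed that enriched $\infty$-operads are the associative algebras in a double $\infty$-category of symmetric collections, and in particular that those with one object are the algebras for the composition product of symmetric sequences. We give a short proof under the same hypotheses. The double $\infty$-category is obtained from a single cocartesian fibration, of coloured forests on possibly empty intervals, and its structure is read off from one computation of mapping spaces. The proof uses neither $\infty$-categories of spans nor presheaves on the enriching $\infty$-category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operad describes a type of algebraic structure by listing its operations and the ways they compose. Forgetting composition leaves a \emph{symmetric sequence}, that is, a functor on the groupoid $\xFeq$ of finite sets. Kelly \cite{Kelly} saw that the forgotten structure is that of an associative algebra for the \emph{composition product}
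\begin{equation}\label{eq:one}
(\Phi\circ\Psi)(n)\simeq\coprod_{k\geq0}\Bigl(\coprod_{i_1+\dots+i_k=n}\Ind_{\Sigma_{i_1}\times\dots\times\Sigma_{i_k}}^{\Sigma_n}\bigl(\Phi(i_1)\otimes\dots\otimes\Phi(i_k)\bigr)\otimes\Psi(k)\Bigr)_{h\Sigma_k}.
\end{equation}
Haugseng \cite{Hau22} proved the same for the enriched $\infty$-operads of \cite{CH20}. The purpose of this paper is to give a simpler proof of his theorem.

Throughout, $\cV$ is a symmetric monoidal $\infty$-category that has colimits indexed by small $\infty$-groupoids, and whose tensor product preserves them in each variable.

\begin{thmintro}[Haugseng]\label{thm:A}
There is a monoidal structure on $\Fun(\xFeq,\cV)$, with tensor product \eqref{eq:one}, whose $\infty$-category of associative algebras is equivalent to that of $\cV$-enriched $\infty$-operads with one object.
\end{thmintro}

To let the objects vary, one replaces the monoidal $\infty$-category by a double $\infty$-category. Write $\cS$ for the $\infty$-category of spaces, and put $\xFeq_X:=\coprod_n X^n_{h\Sigma_n}$ for $X\in\cS$. The $\infty$-category $\Opd(\cV)$ of $\cV$-enriched $\infty$-operads, and its generalization $\Opd_\cO(\cV)$, are recalled in Definition~\ref{def:opd}.

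\begin{thmintro}[Haugseng]\label{thm:B}
There is a framed double $\infty$-category $\COLL(\cV)$ with the following properties.
\begin{enumerate}[(i)]
\item Its objects and vertical morphisms form $\cS$, and its horizontal morphisms from $X$ to $Y$ form $\Fun(\xFeq_X\times Y,\cV)$.
\item The composite of $\Phi\colon\xFeq_X\times Y\to\cV$ and $\Psi\colon\xFeq_Y\times Z\to\cV$ is
\begin{equation}\label{eq:many}
(\Phi\circ\Psi)(x_1,\dots,x_n;z)\simeq\colim_{(S,u,y)}\ \bigotimes_{s\in S}\Phi\bigl((x_i)_{u(i)=s};y_s\bigr)\otimes\Psi\bigl((y_s)_{s\in S};z\bigr),
\end{equation}
where the colimit is over the $\infty$-groupoid of finite sets $S$ with maps $u\colon\{1,\dots,n\}\to S$ and $y\colon S\to Y$. The identity of $X$ takes $(x_1,\dots,x_n;x)$ to $\Map_X(x_1,x)\otimes\mathbf{1}$ if $n=1$, and to the initial object otherwise.
\item There is an equivalence $\Alg_{\Dop}(\COLL(\cV))\simeq\Opd(\cV)$ over $\cS$. More generally, $\Alg_\cO(\COLL(\cV))\simeq\Opd_\cO(\cV)$, naturally in the generalized non-symmetric $\infty$-operad $\cO$.
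\item For each space $X$, the product \eqref{eq:many} is part of a monoidal structure on $\Fun(\xFeq_X\times X,\cV)$ whose associative algebras are the $\cV$-enriched $\infty$-operads with space of objects $X$.
\item All of this is functorial for symmetric monoidal functors that preserve colimits indexed by $\infty$-groupoids.
\end{enumerate}
\end{thmintro}

\subsection{Overview of the Proof}
An object of $\COLL(\cV)$ over $[n]$ should be a list of spaces $X_0,\dots,X_n$ together with collections $\Phi_i\colon\xFeq_{X_{i-1}}\times X_i\to\cV$. We encode the $\Phi_i$ as a single functor to $\Vo$, which takes a coloured forest whose levels form an interval $J\subseteq[n]$ to the list of values of the $\Phi_i$ at its vertices. Two choices make this encoding easy to work with.

The first is to \emph{allow the empty interval}. Nonempty intervals can be pushed forward along a map in $\Delta$, whereas forests pull back. This mixed variance is what the spans and the unfolding construction of \cite{Hau22} deal with. Once $J$ may be empty, intervals pull back too, by preimage. Forests on intervals then form an ordinary cocartesian fibration, and $\COLL(\cV)$ can be defined inside the associated fibration of functor $\infty$-categories.

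The second is to \emph{put the spaces $X_i$ in the base} of this fibration. The colours then need not be values of the functors, so these can land in $\Vo$ itself. There is no need to embed $\cV$ in presheaves and later to recover it.

Three short arguments remain. Mapping spaces are computed by retracting forests onto trees (\S\ref{sec:maps}). The cocartesian morphisms are left Kan extensions along maps of spaces; to prove this we cut trees into pieces and distribute $\otimes$ over colimits (\S\ref{sec:comp}). The universal property holds because restriction to the forests with $J=[n]$ loses no information (\S\ref{sec:univ}).

The proof in \cite{Hau22} passes through a Day convolution theorem for double $\infty$-categories. We do not need it, but we show in \S\ref{sec:day} that the empty interval gives a short proof of that theorem as well.

\subsection{Related Work}

\subsubsection*{Sources of the argument}
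The closest earlier work is \cite{Hau22}. The statements come from there, as does the plan of combining Barwick's category of forests \cite{Barwick} with the coordinate-free composition product of Dwyer and Hess \cite{DH}. We use none of its results. Cutting down a fibration of functor $\infty$-categories, and finding cocartesian morphisms by Kan extension, is the method of Glasman \cite{Glasman}. Recording inert maps in the source, as our intervals do, is the device behind Lurie's norm construction \cite[\S2.2.6]{HA}, and Lemma~\ref{lem:reflect} is a variant of the localization argument of \cite{Hau21}. Working in a family over the objects is in the spirit of Hinich's treatment of enriched $\infty$-categories \cite{Hinich}. For ordinary categories, all iterated composition products are treated at once by Ching \cite{Ching}. What is new here, as far as we know, is the use of the two choices above to obtain a direct proof.

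\subsubsection*{Other approaches}
Gepner, Haugseng and Kock \cite{GHK} describe $\infty$-operads in spaces as analytic monads. For presentable $\cV$, Brantner \cite{Brantner} obtains a composition product from endofunctors of a free presentably symmetric monoidal $\infty$-category. Arakawa \cite{Arakawa} identifies this product with Haugseng's by means of model categories, taking Haugseng's theorem as an input. Zetto \cite{Zetto} develops the coloured form of Brantner's approach and compares it with Lurie's $\infty$-operads when $\cV=\cS$. Blom, Loubaton and Ruit \cite{BLR} prove a general existence theorem for Day convolution, which covers generalized non-symmetric $\infty$-operads. Our proof depends on none of these.

\section{Background on Fibrations and Enriched $\infty$-Operads}

This section lists the general facts that we use (\S\ref{sec:fib}) and recalls the objects that appear in the theorems (\S\ref{sec:opd}).

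\subsection{Review of Fibrations}\label{sec:fib}
We write $f_*$ for transport along $f$ in a cocartesian fibration, and $|\cK|$ for the classifying space of $\cK$. If $u$ is a cocartesian morphism, then $u'u$ is cocartesian if and only if $u'$ is; we refer to this as \emph{cancellation}. We need four standard facts. In them, $\cZ\to\cC$ is a cocartesian fibration.

\begin{enumerate}[(F1)]
\item The functor $\Fun(\cK,\cZ)\to\Fun(\cK,\cC)$ is a cocartesian fibration, whose cocartesian morphisms are the pointwise ones \cite[3.1.2.1]{HTT}.
\item The cocartesian sections of $\cZ\to\cC$ form the limit of $c\mapsto\cZ_c$. The colimit of a diagram of spaces is the classifying space of the associated left or right fibration \cite[3.3.3.2, 3.3.4.6]{HTT}.
\item Let $q\colon\cD\to\cD'$ and $\cK\to\cD'$ be functors, and let $\cK_0\subseteq\cK$ be a full subcategory. Suppose that for each lift $\cK_0\to\cD$ and each $k\in\cK$, the induced diagram on $(\cK_0)_{k/}$ has a $q$-limit over the image of $k$. Then restriction is an equivalence from the $\infty$-category of lifts $\cK\to\cD$ that are $q$-right Kan extended from $\cK_0$ to $\Fun_{/\cD'}(\cK_0,\cD)$ \cite[4.3.2.15]{HTT}.
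\item The cartesian fibration $\Fun_\cC(\cZ,\cD)\to\cC$ classified by $c\mapsto\Fun(\cZ_c,\cD)$ satisfies
\[\Fun_{/\cC}(\cK,\Fun_\cC(\cZ,\cD))\simeq\Fun(\cK\times_\cC\cZ,\cD),\]
naturally in $\cK\to\cC$ and in $\cD$; see \cite[\S3.2.2]{HTT} and \cite[Proposition 7.3]{GHN}. A morphism $\Phi\to\Psi$ over $f$ is a natural transformation $\Phi\to\Psi f_*$. Its components are the values of the corresponding functor $\Delta^1\times_\cC\cZ\to\cD$ on the cocartesian morphisms $z\to f_*z$.
\end{enumerate}

Let $\xF$ and $\xF_*$ be the categories of finite sets and of finite pointed sets, and let $p\colon\Vo\to\xF_*$ be the cocartesian fibration that defines $\cV$. We use (F4) in the following relative form.

\begin{defn}\label{def:lift}
A functor $v\colon\cZ\to\xF_*$ determines a section of $\Fun_\cC(\cZ,\xF_*)$. Put
\[\Lift_\cC(\cZ):=\cC\times_{\Fun_\cC(\cZ,\xF_*)}\Fun_\cC(\cZ,\Vo),\]
so that
\begin{equation}\label{eq:lift}
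\Fun_{/\cC}(\cK,\Lift_\cC(\cZ))\simeq\Fun_{/\xF_*}(\cK\times_\cC\cZ,\Vo).
\end{equation}
An object over $c$ is a lift $\Phi\colon\cZ_c\to\Vo$ of $v$. For $f\colon c\to c'$, let $\alpha_f\colon v\to vf_*$ be the image under $v$ of the cocartesian transformation $z\to f_*z$. A morphism $\Phi\to\Psi$ over $f$ is then a natural transformation $\theta\colon\Phi\to\Psi f_*$ over $\alpha_f$, and its composite with $\sigma\colon\Psi\to\Theta g_*$ is $(\sigma f_*)\theta$.

If every $\alpha_f$ is invertible, then the section $v$ is cartesian. In that case $\Lift_\cC(\cZ)$ is the cartesian fibration classified by $c\mapsto\Fun_{/\xF_*}(\cZ_c,\Vo)$, and $\theta$ is cartesian exactly when its components are invertible.
\end{defn}

\subsection{Review of Enriched $\infty$-Operads}\label{sec:opd}
A map in $\Delta$ is \emph{inert} if it is the inclusion of an interval. A \emph{double $\infty$-category} is a cocartesian fibration $\cM\to\Dop$ whose transport along inert maps gives equivalences $\cM_n\simeq\cM_1\times_{\cM_0}\dots\times_{\cM_0}\cM_1$. It is \emph{framed} if $\cM_1\to\cM_0\times\cM_0$ is a cartesian fibration, and it is a \emph{monoidal $\infty$-category} if $\cM_0\simeq*$.

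The letter $\cO$ denotes a generalized non-symmetric $\infty$-operad \cite{GH}. All we use about it is that $\cO\to\Dop$ has cocartesian lifts of inert maps. These lifts are also called inert, and we write $o\to o|_J$ for the one over a nonempty interval $J\subseteq[n]$. The $\infty$-category $\Alg_\cO(\cM)$ consists of the functors $\cO\to\cM$ over $\Dop$ that preserve inert morphisms. Associative algebras are the case $\cO=\Dop$.

\begin{defn}
Let $\cB\to\Dop$ be the double $\infty$-category $[n]\mapsto\cS^{n+1}$. A morphism
\[f\colon b=(X_0,\dots,X_n)\longrightarrow b'=(Y_0,\dots,Y_m)\]
consists of $\phi\colon[m]\to[n]$ and maps $X_{\phi(j)}\to Y_j$. We call $f$ \emph{strict} if these maps are equivalences, that is, if $f$ is cocartesian.
\end{defn}

A functor $\Xi\colon\cO\to\cB$ over $\Dop$ preserves inert morphisms if and only if each $\Xi(o)$ is the list of the spaces $\Xi(o|_{\{i\}})$. This says that $\Xi$ is a relative right Kan extension from $\cO_0$, so $\Alg_\cO(\cB)\simeq\Fun(\cO_0,\cS)$ by (F3).

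\begin{defn}
A \emph{forest} on a finite linearly ordered set $J$ is a functor $A\colon J\to\xF$. Its \emph{edges} at level $i$ are the elements of $A_i$. Its \emph{vertices} are the pairs $(i,a)$ with $a\in A_i$ and $i$ not minimal in $J$. It is a \emph{tree} if $A_{\max J}$ has one element, the \emph{root}, and a \emph{corolla} if in addition $J$ has two elements.

The objects of Barwick's category $\DFop$ are the forests on the sets $[n]$. A morphism $([n],A)\to([m],A')$ is a map $\phi\colon[m]\to[n]$ with a levelwise injective transformation $A'\to A\phi$ whose naturality squares are cartesian. The projection to $\Dop$ is a cocartesian fibration, with transport $A\mapsto A\phi$.

The \emph{vertex functor} $v\colon\DFop\to\xF_*$ takes a forest to its set of vertices with a base point added. The morphism above sends $(i,a)$ to $(j,a')$ if $\phi(j-1)<i\leq\phi(j)$ and $a$ maps to $a'\in A'_j\subseteq A_{\phi(j)}$. If there is no such $(j,a')$, it sends $(i,a)$ to the base point.
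\end{defn}

\begin{defn}\label{def:opd}
Let $\cE\to\cB\times_{\Dop}\DFop$ be the left fibration of \emph{coloured forests}, classified by
\[(X_0,\dots,X_n;A)\longmapsto\prod_iX_i^{A_i}.\]
Formally, this functor is the right Kan extension of $\id_\cS$ from the full subcategory $\cS$ where $n=0$ and $A_0$ has one element.

For $\Xi\in\Alg_\cO(\cB)$, put $\Xi^*\cE:=\cO\times_\cB\cE$. A functor $\Xi^*\cE\to\Vo$ over $\xF_*$ is \emph{operadic} if it takes every morphism that lies over an inert morphism of $\cO$ to a cocartesian morphism. We let
\[\Opd_\cO(\cV)\longrightarrow\Alg_\cO(\cB)\simeq\Fun(\cO_0,\cS)\]
be the cartesian fibration whose fibre at $\Xi$ is the $\infty$-category of operadic functors, with transport given by restriction along change of colours. We write $\Opd(\cV):=\Opd_{\Dop}(\cV)$.
\end{defn}

For $\cO=\Dop$, the algebra $\Xi$ is a space $X$, and $\Xi^*\cE$ is the $\infty$-category $\Delta_{\xF,X}^{\op}$ of \cite[\S2.4]{CH20}. So $\Opd(\cV)$ is the $\infty$-category of \emph{$\cV$-enriched $\infty$-operads} in the sense of \cite{CH20,Hau22}; as in \cite{Hau22}, no completeness condition is imposed. For general $\cO$ we have the operadic algebroids of \cite[\S4.2]{Hau22}.

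\section{The Double $\infty$-Category of Collections}

Here we construct $\COLL(\cV)$. We introduce forests on intervals in \S\ref{sec:int}, define $\COLL(\cV)$ and compute its mapping spaces in \S\ref{sec:maps}, and prove that it is a double $\infty$-category in \S\ref{sec:comp}.

\subsection{An Interval Construction}\label{sec:int}

\begin{construction}\label{con:int}
Let $\cI$ be the category of pairs $([n],J)$, where $J\subseteq[n]$ is an interval, \emph{possibly empty}. A morphism $([n],J)\to([m],J')$ is a map $\phi\colon[m]\to[n]$ with $\phi(J')\subseteq J$. Preimages of intervals are intervals, so $\cI\to\Dop$ is a cocartesian fibration, with transport $J\mapsto\phi^{-1}J$. Sending $([n],J)$ to $J$ defines a functor $\cI\to(\Dop)^{\triangleright}$, where the cone point stands for the empty ordered set.

If $\cM\to\Dop$ is a cocartesian fibration, then so is $\cM^{\triangleright}\to(\Dop)^{\triangleright}$, and hence so is the composite
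\[\tM:=\cI\times_{(\Dop)^{\triangleright}}\cM^{\triangleright}\longrightarrow\cI\longrightarrow\Dop.\]
An object of $\tM_n$ is a pair $(J,x)$ with $x\in\cM_J$, where $\cM_\emptyset=*$. We identify $\cM$ with the full subcategory of $\tM$ where $J=[n]$.
\end{construction}

\begin{lemma}\label{lem:reflect}
Let $\tZ\to\cO\times_{\Dop}\tM$ be a left fibration, and let $\cZ\subseteq\tZ$ be the full subcategory over $\cO\times_{\Dop}\cM$. Let $z\in\tZ$ lie over $(o,J,x)$. If $J$ is empty, then so is $\cZ_{z/}$. Otherwise $\cZ_{z/}$ has an initial object, namely the lift $\eta_z$ of $(o,J,x)\to(o|_J,J,x)$.
\end{lemma}

\begin{proof}
Left fibrations induce equivalences on undercategories, so we may assume that $\tZ=\cO\times_{\Dop}\tM$. A morphism $(o,J,x)\to(o',[m],x')$ lies over a map $\phi\colon[m]\to[n]$ that factors through a map $\phi'\colon[m]\to J$; in particular $J$ is nonempty. It consists of $o\to o'$ over $\phi$ and $x\to x'$ over $\phi'$. Since $o\to o|_J$ is cocartesian, this is the same as a morphism $(o|_J,x)\to(o',x')$ over $\phi'$.
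\end{proof}

\begin{defn}
Apply Construction~\ref{con:int} to $\DFop$. The Kan extension of Definition~\ref{def:opd} defines a left fibration
\[\tE\longrightarrow\cB\times_{\Dop}\tDFop\]
with fibres $\prod_{i\in J}X_i^{A_i}$, whose part over $\DFop$ is $\cE$. The vertex functor extends to $(\DFop)^{\triangleright}$ by sending the cone point to the zero object $\langle0\rangle$. This gives $v\colon\tE\to\xF_*$.
\end{defn}

The composite $\tE\to\cB$ is a cocartesian fibration. For $b=(X_0,\dots,X_n)$, an object of $\tE_b$ is a \emph{$b$-coloured forest}: a forest $A$ on an interval $J\subseteq[n]$, whose edges at level $i$ are coloured by points of $X_i$. A morphism in $\tE_b$ shrinks $J$ and passes to a subforest, keeping the colours. Hence $v$ takes all morphisms of $\tE_b$ to inert maps. For $f\colon b\to b'$ over $\phi$, the forest $f_*A$ is $A\phi$ on $\phi^{-1}J$, recoloured along the maps $X_{\phi(j)}\to Y_j$.

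\subsection{Collections and Their Mapping Spaces}\label{sec:maps}

\begin{notation}
Call a functor $w\colon\cK\to\xF_*$ \emph{inert} if it takes all morphisms to inert maps. In that case let $\Gamma(w)\subseteq\Fun_{/\xF_*}(\cK,\Vo)$ be the full subcategory of lifts that take all morphisms to cocartesian morphisms. Let $w^\circ(k)$ be $w(k)$ without its base point. Taking preimages makes $w^\circ$ a functor on $\cK^{\op}$, and we write $\cK[w]\to\cK$ for the associated right fibration. Its objects are the pairs $(k,y)$ with $y\in w^\circ(k)$.
\end{notation}

\begin{lemma}\label{lem:gamma}
Let $w,w'\colon\cK\to\xF_*$ be inert functors.
\begin{enumerate}[(i)]
\item There is an equivalence $\Gamma(w)\simeq\Fun(|\cK[w]|,\cV)$, under which $\Phi(k,y)$ is the $y$-th component of $\Phi(k)$.
\item Cocartesian transport along $\alpha\colon w\to w'$ gives a functor $\alpha_!\colon\Gamma(w)\to\Gamma(w')$, with
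\[(\alpha_!\Phi)(k,y')\simeq\bigotimes_{\alpha_k(y)=y'}\Phi(k,y)\]
naturally in $\Phi$ and $(k,y')$.
\end{enumerate}
Both constructions commute with precomposition by any functor $\cK'\to\cK$.
\end{lemma}

\begin{proof}
The equivalences $\Vo_{S_+}\simeq\Fun(S,\cV)$ are natural for inert maps. So (F2) gives
\[\Gamma(w)\simeq\lim_{k\in\cK}\Fun(w^\circ(k),\cV)\simeq\Fun\bigl(\colim_{\cK^{\op}}w^\circ,\cV\bigr)\simeq\Fun(|\cK[w]|,\cV),\]
naturally in $\cK$. By (F1), $\alpha_!$ exists and is computed pointwise, where it is the stated tensor product by definition. Cancellation shows that $\alpha_!\Phi$ lies in $\Gamma(w')$.
\end{proof}

\begin{defn}
Let $\COLL(\cV)\subseteq\Lift_\cB(\tE)$ be the full subcategory of those $\Phi\colon\tE_b\to\Vo$ that take all morphisms to cocartesian morphisms. We write $\pi\colon\COLL(\cV)\to\cB$ for the projection.
\end{defn}

For $f\colon b\to b'$ over $\phi\colon[m]\to[n]$, the functor $vf_*\colon\tE_b\to\xF_*$ is inert. Put
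\[\cT_f:=\coprod_{j=1}^m\ \bigl\{\text{$b$-coloured trees on $[\phi(j-1),\phi(j)]$}\bigr\},\]
where the braces denote the $\infty$-groupoid of such trees. When $f$ is the identity, this is the space of corollas
\[\cT_b:=\cT_{\id_b}\simeq\coprod_{i=1}^n\xFeq_{X_{i-1}}\times X_i.\]

\begin{lemma}\label{lem:trees}
There is a fully faithful functor $\cT_f\to\tE_b[vf_*]$ with a left adjoint. Hence $\Gamma(vf_*)\simeq\Fun(\cT_f,\cV)$.
\end{lemma}

\begin{proof}
An object of $\tE_b[vf_*]$ is a coloured forest $A$ on an interval $J$, marked with a vertex $y=(j,a)$ of $f_*A$. This means that $\phi(j-1),\phi(j)\in J$ and $a\in A_{\phi(j)}$. Morphisms do not change $j$. Consider the full subcategory of trees on $[\phi(j-1),\phi(j)]$ marked with $(j,\text{root})$, for all $j$.

Let $r_y(A)$ be the tree formed by the edges of $A$ at levels $\phi(j-1),\dots,\phi(j)$ that map to $a$. The squares that define a morphism of forests are cartesian. So every morphism from $(A,y)$ into the subcategory is, uniquely, the restriction $(A,y)\to r_y(A)$ followed by an equivalence. The subcategory is therefore the $\infty$-groupoid $\cT_f$, and $(A,y)\mapsto r_y(A)$ is left adjoint to its inclusion. Adjoint functors induce equivalences on classifying spaces, so Lemma~\ref{lem:gamma}(i) gives the last claim.
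\end{proof}

When $f$ is the identity, $r_y(A)$ is the corolla of $A$ at the vertex $y$, which we denote by $c_y(A)$. In this case the lemma identifies the fibre of $\pi$:
\begin{equation}\label{eq:fibre}
\COLL(\cV)_b\simeq\Fun(\cT_b,\cV)\simeq\prod_{i=1}^n\Fun(\xFeq_{X_{i-1}}\times X_i,\cV).
\end{equation}

\begin{notation}\label{not:boundary}
Let $f\colon b\to b'$ and $g\colon b'\to b''$ lie over $\phi$ and $\psi$. Then $f_*$ induces a functor $\tE_b[vg_*f_*]\to\tE_{b'}[vg_*]$, and on classifying spaces a map
\[\partial\colon\cT_{gf}\longrightarrow\cT_g.\]
It takes a tree $A$ in the $k$-th summand to the restriction of $f_*A$ to $[\psi(k-1),\psi(k)]$. By Lemma~\ref{lem:gamma}, precomposition with $f_*$ corresponds to $\partial^*$. For $g=\id$ we get $\partial\colon\cT_f\to\cT_{b'}$, which contracts a tree to a corolla and recolours it.

For $\Phi\in\COLL(\cV)_b$, put $\Phi^f:=(\alpha_f)_!\Phi\in\Gamma(vf_*)$. On a tree $A\in\cT_f$, the map $\alpha_f$ sends every vertex of $A$ to the marked vertex of $f_*A$. So Lemma~\ref{lem:gamma}(ii) gives
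\begin{equation}\label{eq:tensor}
\Phi^f(A)\simeq\bigotimes_{y\text{ a vertex of }A}\Phi(c_y(A)).
\end{equation}
\end{notation}

\begin{propn}\label{prop:maps}
The space of morphisms $\Phi\to\Psi$ in $\COLL(\cV)$ over $f\colon b\to b'$ is
\[\Map^f(\Phi,\Psi)\simeq\Map_{\Fun(\cT_f,\cV)}(\Phi^f,\partial^*\Psi).\]
\end{propn}

\begin{proof}
A transformation $\theta\colon\Phi\to\Psi f_*$ over $\alpha_f$ is the same as a morphism $\bar\theta\colon(\alpha_f)_!\Phi\to\Psi f_*$ in $\Gamma(vf_*)$. Now apply Lemma~\ref{lem:trees}.
\end{proof}

\subsection{Composition of Collections}\label{sec:comp}
The only combinatorial input is that refining a tree amounts to refining each of its vertices.

\begin{lemma}\label{lem:cut}
Let $f\colon b\to b'$ be strict, let $g\colon b'\to b''$ be arbitrary, and let $T\in\cT_g$. Then $A\mapsto(r_y(A))_y$ is an equivalence
\[\cT_{gf}\times_{\cT_g}\{T\}\simeq\prod_{y\text{ a vertex of }T}\cT_f\times_{\cT_{b'}}\{c_y(T)\}.\]
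\end{lemma}

\begin{proof}
Let $N(i,i')$ and $N'(j,j')$ be the spaces of $b$-coloured forests on $[i,i']$ and of $b'$-coloured forests on $[j,j']$. If $T$ is a tree on $[j_0,j_1]$, then the left side is the fibre over $T$ of
\[N(\phi(j_0),\phi(j_1))\longrightarrow N'(j_0,j_1).\]
For $i\leq i'\leq i''$ we have $N(i,i'')\simeq N(i,i')\times_{N(i',i')}N(i',i'')$, and likewise for $N'$. Since $f$ is strict, the maps $N(\phi(j),\phi(j))\to N'(j,j)$ are equivalences. So our fibre is the product, over $j_0<j\leq j_1$, of the fibres of $N(\phi(j-1),\phi(j))\to N'(j-1,j)$ over $T|_{[j-1,j]}$. (If $j_0=j_1$, it is contractible.) A forest is the disjoint union of the trees over its edges at the last level. Hence the $j$-th factor is the product of the spaces $\cT_f\times_{\cT_{b'}}\{c_y(T)\}$ over the vertices $y$ of $T$ at level $j$.
\end{proof}

\begin{defn}
A morphism $\theta\colon\Phi\to\Psi$ over $f$ is \emph{universal} if $\bar\theta\colon\Phi^f\to\partial^*\Psi$ exhibits $\Psi$ as the left Kan extension of $\Phi^f$ along $\partial\colon\cT_f\to\cT_{b'}$.
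\end{defn}

Left Kan extension along a map of spaces is given by colimits over its fibres. These exist in $\cV$, so by Proposition~\ref{prop:maps} there is a universal morphism over $f$ with any given source.

\begin{propn}\label{prop:cocart}
A universal morphism $\theta\colon\Phi\to\Psi$ over a strict morphism $f\colon b\to b'$ is $\pi$-cocartesian.
\end{propn}

\begin{proof}
Let $g\colon b'\to b''$ and $\Theta\in\COLL(\cV)_{b''}$. We have $\alpha_{gf}\simeq(\alpha_gf_*)\alpha_f$. So transporting $\bar\theta\colon(\alpha_f)_!\Phi\to\Psi f_*$ along $\alpha_gf_*$ gives a morphism $(\alpha_{gf})_!\Phi\to((\alpha_g)_!\Psi)f_*$, that is, a morphism
\[\tau\colon\Phi^{gf}\longrightarrow\partial^*(\Psi^g)\quad\text{in }\Fun(\cT_{gf},\cV).\]
Composition with $\theta$ takes $\sigma\in\Map^g(\Psi,\Theta)$ to $(\sigma f_*)\theta\in\Map^{gf}(\Phi,\Theta)$. Under Proposition~\ref{prop:maps} this map becomes $\bar\sigma\mapsto(\partial^*\bar\sigma)\tau$. It is therefore enough to show that $\tau$ exhibits $\Psi^g$ as the left Kan extension of $\Phi^{gf}$ along $\partial\colon\cT_{gf}\to\cT_g$.

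Fix $T\in\cT_g$, and let $A$ range over the fibre of $\partial$ at $T$. The vertices of $f_*A$ that $\alpha_g$ sends to the marked vertex of $g_*f_*A$ are exactly the vertices $y$ of $T$. By Lemmas~\ref{lem:gamma}(ii) and~\ref{lem:trees}, $\tau_A$ is therefore, naturally in $A$, the tensor product
\[\bigotimes_y\bar\theta_{r_y(A)}\colon\ \bigotimes_y\Phi^f(r_y(A))\longrightarrow\bigotimes_y\Psi(c_y(T)).\]
By Lemma~\ref{lem:cut}, the cocone that $\tau$ defines on this fibre is thus the external tensor product of the cocones that $\bar\theta$ defines on the fibres $\cT_f\times_{\cT_{b'}}\{c_y(T)\}$. Each of these is a colimit cocone, as $\theta$ is universal. Since $\otimes$ preserves colimits indexed by $\infty$-groupoids in each variable, so is their tensor product.
\end{proof}

\begin{cor}\label{cor:cocart}
The composite $\COLL(\cV)\to\cB\to\Dop$ is a cocartesian fibration. Its cocartesian morphisms are the universal morphisms over strict morphisms.

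If $f$ is strict and lies over an inert map $\phi$, then a morphism $\theta\colon\Phi\to\Psi f_*$ over $f$ is cocartesian if and only if all its components are cocartesian in $\Vo$. In terms of \eqref{eq:fibre}, transport along $f$ is the projection onto the factors $\phi(1),\dots,\phi(m)$.
\end{cor}

\begin{proof}
The strict morphisms are the cocartesian morphisms of $\cB\to\Dop$, so the first two claims follow from Proposition~\ref{prop:cocart}. If $f$ is strict and $\phi$ is inert, then $\partial\colon\cT_f\to\cT_{b'}$ is an equivalence, and $\Phi^f$ is the restriction of $\Phi$ to the indicated summands of $\cT_b$. So $\theta$ is universal exactly when $\bar\theta$ is invertible, and by (F1) this means that the components of $\theta$ are cocartesian.
\end{proof}

\begin{propn}\label{prop:double}
$\COLL(\cV)$ is a framed double $\infty$-category, with $\COLL(\cV)_0\simeq\cS$.
\end{propn}

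\begin{proof}
For a morphism $h$ in $\cB_n=\cS^{n+1}$, the transformation $\alpha_h$ is invertible, and precomposition with $h_*$ preserves the condition that defines $\COLL(\cV)$. By Definition~\ref{def:lift}, $\COLL(\cV)_n\to\cS^{n+1}$ is then a cartesian fibration. Its cartesian morphisms are those whose components are invertible, or equivalently cocartesian. For $n=0$ its fibres \eqref{eq:fibre} are contractible, and for $n=1$ we obtain the framing.

Transport along an inert map preserves these cartesian morphisms. To see this, let $\sigma$ be one, over $h$, and let $\sigma'$ be its transport. Then
\[(\sigma'f_*)\kappa\simeq(\kappa'h_*)\sigma,\]
where $\kappa$ and $\kappa'$ are inert morphisms of $\COLL(\cV)$ and $f=\pi(\kappa)$. The components of $\sigma$, $\kappa$ and $\kappa'$ are cocartesian, so those of $\sigma'f_*$ are cocartesian by cancellation. The functor $f_*$ is essentially surjective, because $f$ is strict and lies over an inert map. Hence all components of $\sigma'$ are cocartesian.

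The Segal map $\COLL(\cV)_n\to\COLL(\cV)_1\times_\cS\dots\times_\cS\COLL(\cV)_1$ is thus a map of cartesian fibrations over $\cS^{n+1}$ that preserves cartesian morphisms. It is an equivalence on fibres by \eqref{eq:fibre} and Corollary~\ref{cor:cocart}, so it is an equivalence.
\end{proof}

\section{The Composition Product and $\infty$-Operads}

We now identify the algebras in $\COLL(\cV)$ (\S\ref{sec:univ}) and deduce the two theorems (\S\ref{sec:proofs}).

\subsection{The Universal Property}\label{sec:univ}
For $\Xi\in\Alg_\cO(\cB)$, put $\Xi^*\tE:=\cO\times_\cB\tE$. We define operadic functors $\Xi^*\tE\to\Vo$ by the same condition as in Definition~\ref{def:opd}.

\begin{lemma}\label{lem:restrict}
Restriction is an equivalence from the operadic functors on $\Xi^*\tE$ to the operadic functors on $\Xi^*\cE$.
\end{lemma}

\begin{proof}
Let $F\colon\Xi^*\tE\to\Vo$ be a functor over $\xF_*$. We use Lemma~\ref{lem:reflect} to see what it means for $F$ to be $p$-right Kan extended from $\Xi^*\cE$ at an object $z$, with interval $J$. If $J$ is empty, it means that $F(z)$ is terminal. This is automatic, since $v(z)=\langle0\rangle$. Otherwise it means that $F(\eta_z)$ is $p$-cartesian, that is, invertible, since $v(\eta_z)$ is invertible. In both cases the required $p$-limit always exists. By (F3), restriction therefore identifies the functors that invert all $\eta_z$ with $\Fun_{/\xF_*}(\Xi^*\cE,\Vo)$.

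An operadic functor inverts each $\eta_z$, because $\eta_z$ lies over an inert morphism of $\cO$, and its restriction is operadic. Conversely, suppose that $F$ inverts all $\eta_z$ and has operadic restriction. Let $u\colon z\to z'$ lie over an inert morphism $o\to o'$, and let $J$ and $J'$ be the intervals of $z$ and $z'$. If $J'$ is empty, then $F(u)$ is cocartesian, as is every morphism to the object of $\Vo$ over $\langle0\rangle$. Otherwise $\eta_{z'}u\simeq u'\eta_z$ for some $u'$ in $\Xi^*\cE$. This $u'$ lies over $o|_J\to o'|_{J'}$, which is inert by cancellation. So $F(u)\simeq F(u')$ is cocartesian.
\end{proof}

\begin{thm}\label{thm:univ}
There is an equivalence $\Alg_\cO(\COLL(\cV))\simeq\Opd_\cO(\cV)$ over $\Alg_\cO(\cB)$, natural in $\cO$.
\end{thm}

\begin{proof}
Put $\cX:=\Alg_\cO(\cB)$ and $\tZ:=(\cX\times\cO)\times_\cB\tE$. Then $\tZ\to\cX$ is a cocartesian fibration with fibres $\Xi^*\tE$. Its cocartesian morphisms only change colours, so $v$ inverts them. For any $\cK\to\cX$, two applications of \eqref{eq:lift} give
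\[\Fun_{/\cX}(\cK,\Lift_\cX(\tZ))\simeq\Fun_{/\xF_*}\bigl((\cK\times\cO)\times_\cB\tE,\Vo\bigr)\simeq\Fun_{/\cB}(\cK\times\cO,\Lift_\cB(\tE)).\]
By the Yoneda lemma,
\[\Lift_\cX(\tZ)\simeq\cX\times_{\Fun_{/\Dop}(\cO,\cB)}\Fun_{/\Dop}(\cO,\Lift_\cB(\tE)).\]
Since $\pi$ preserves inert morphisms, $\Alg_\cO(\COLL(\cV))$ is a full subcategory of the right side.

To identify it, let $F\colon\Xi^*\tE\to\Vo$ be an object of the left side. The corresponding functor $\cO\to\Lift_\cB(\tE)$ lands in $\COLL(\cV)$ if and only if $F$ takes the morphisms in the fibres of $\Xi^*\tE\to\cO$ to cocartesian morphisms. By Corollary~\ref{cor:cocart}, it then preserves inert morphisms if and only if $F$ also takes the cocartesian lifts of inert morphisms of $\cO$ to cocartesian morphisms. The morphisms over inert morphisms of $\cO$ are precisely the composites of morphisms of these two kinds. So we have an algebra exactly when $F$ is operadic.

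This condition is stable under restriction along change of colours. Hence $\Alg_\cO(\COLL(\cV))\to\cX$ is the cartesian fibration that assigns to $\Xi$ the operadic functors on $\Xi^*\tE$. Restriction along $\Xi^*\cE\subseteq\Xi^*\tE$ is natural in $\Xi$, and it gives the desired equivalence by Lemma~\ref{lem:restrict}. Each step commutes with restriction along a map $\cO'\to\cO$.
\end{proof}

\subsection{The Composition Product}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:double} and \eqref{eq:fibre} give the framed double $\infty$-category and (i). Part (iii) is Theorem~\ref{thm:univ}.

For (ii), use Corollary~\ref{cor:cocart}. Horizontal composition is transport along the strict morphism $f\colon(X,Y,Z)\to(X,Z)$ over $d_1\colon[1]\to[2]$. The fibre of $\partial\colon\cT_f\to\xFeq_X\times Z$ at $(x_1,\dots,x_n;z)$ is the space of trees $\{1,\dots,n\}\to S\to*$ with a colouring $S\to Y$. The colimit of \eqref{eq:tensor} over this fibre is \eqref{eq:many}. The identity is given by the strict morphism $f\colon(X)\to(X,X)$ over $[1]\to[0]$. Here $\cT_f\simeq X$ is the space of coloured edges, and \eqref{eq:tensor} is constant at $\mathbf{1}$. The map $\partial$ sends $x$ to $(x;x)$, so its fibre at $(x_1,\dots,x_n;x)$ is $\Map_X(x_1,x)$ if $n=1$ and is empty otherwise.

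For (iv), pull $\pi$ back along the algebra $\Dop\to\cB$ that corresponds to $X$. This takes every morphism to a strict one. By Proposition~\ref{prop:cocart}, \eqref{eq:fibre} and Corollary~\ref{cor:cocart}, the pullback is a monoidal structure on $\Fun(\xFeq_X\times X,\cV)$, with the tensor product just computed. Its associative algebras form the fibre of $\Alg_{\Dop}(\COLL(\cV))\simeq\Opd(\cV)$ over $X$.

For (v), composition with a symmetric monoidal functor $\Vo\to\cW^{\otimes}$ induces a functor $\COLL(\cV)\to\COLL(\cW)$ over $\cB$. It commutes with $\Phi\mapsto\Phi^f$, and it is compatible with Theorem~\ref{thm:univ} because \eqref{eq:lift} is natural in $\Vo$. If $\cV\to\cW$ preserves colimits indexed by $\infty$-groupoids, then this functor preserves universal morphisms, and hence cocartesian morphisms over $\Dop$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $X=*$ in Theorem~\ref{thm:B}(iv). The tensor product is the left Kan extension of \eqref{eq:tensor} along the map that sends a tree $A_0\to A_1\to*$ to $A_0\in\xFeq$. The trees with $|A_0|=n$ and $|A_1|=k$ form the groupoid
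\[\Bigl(\coprod_{i_1+\dots+i_k=n}B(\Sigma_{i_1}\times\dots\times\Sigma_{i_k})\Bigr)_{h\Sigma_k}.\]
Left Kan extension from $B(\Sigma_{i_1}\times\dots\times\Sigma_{i_k})$ to $B\Sigma_n$ is induction, so we obtain \eqref{eq:one}.
\end{proof}

\begin{remark}
The equivalence of Theorem~\ref{thm:univ} is the universal property established in \cite[\S4.2]{Hau22}. By the Yoneda lemma, $\COLL(\cV)$ therefore agrees with the double $\infty$-category constructed there.
\end{remark}

\section{Day Convolution for Double $\infty$-Categories}\label{sec:day}

The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} are complete. In this section we observe that \S\ref{sec:int} also yields the Day convolution theorem stated in \cite[\S1.1]{Hau22}.

Let $\cM$ be a small double $\infty$-category. For $\phi\colon[m]\to[n]$ preserving the endpoints and $x\in\cM_m$, put $\cM_{\phi/x}:=\cM_n\times_{\cM_m}(\cM_m)_{/x}$. For $0\leq k\leq m$, the Segal condition gives $\cM_{\phi/x}\simeq\cK_1\times_{\cK_0}\cK_2$, where $\cK_1,\cK_0,\cK_2$ are the same slices for the restrictions of $\phi$ and $x$ to $[0,k]$, $[k,k]$ and $[k,m]$. Following \cite{Hau22}, call $\cM$ \emph{admissible} if the map
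\[\colim_{\cK_1\times_{\cK_0}\cK_2}F_1\times_{F_0}F_2\longrightarrow\colim_{\cK_1}F_1\times_{\colim_{\cK_0}F_0}\colim_{\cK_2}F_2\]
is an equivalence for all such $\phi,x,k$ and all functors $F_i\colon\cK_i\to\cS$ with maps $F_1\to F_0|_{\cK_1}$ and $F_2\to F_0|_{\cK_2}$. A functor $F\colon\cO\times_{\Dop}\cM\to\cS$ is \emph{Segal} if $F(z)$ is the iterated fibre product of the $F(z|_{[i-1,i]})$ over the $F(z|_{[i,i]})$, for every object $z$.

\begin{thm}[Haugseng]
If $\cM$ is admissible, there is a double $\infty$-category $\hM$ such that $\Alg_\cO(\hM)$ is naturally equivalent to the $\infty$-category $\Seg_{\cO\times_{\Dop}\cM}(\cS)$ of Segal functors. Moreover $\hM_0\simeq\Fun(\cM_0,\cS)$, and the horizontal morphisms from $F$ to $G$ form $\Fun(\cM_{1,F,G},\cS)$. Here $\cM_{1,F,G}\to\cM_1$ is the left fibration for $x\mapsto F(x|_{\{0\}})\times G(x|_{\{1\}})$.
\end{thm}

\begin{proof}
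Let $\cL_n\subseteq\tM_n$ be the full subcategory where $J$ has one or two elements. Let $\hM\subseteq\Fun_{\Dop}(\tM,\cS)$ be the full subcategory of functors $\Phi\colon\tM_n\to\cS$ that are right Kan extended from $\cL_n$. In $(\cL_n)_{(J,x)/}$ the restrictions of $x$ form a coinitial zigzag. So the condition is that $\Phi(\emptyset)\simeq*$ and that
\begin{equation}\label{eq:square}
\Phi(x)\simeq\Phi(x|_{[i,k]})\times_{\Phi(x|_{[k,k]})}\Phi(x|_{[k,j]})\quad\text{for $x\in\cM_{[i,j]}$ and $i\leq k\leq j$}.
\end{equation}

The cartesian fibration $\Fun_{\Dop}(\tM,\cS)$ is also cocartesian, with transport $\phi_!$ given by left Kan extension along $\phi_*\colon\tM_n\to\tM_m$. The comma category over $\emptyset$ is $\tM_n$, which has the terminal object $\emptyset$, so $(\phi_!\Phi)(\emptyset)\simeq\Phi(\emptyset)$. For $J'$ nonempty, let $H$ be the smallest interval containing $\phi(J')$, and let $\phi'\colon J'\to H$ be the restriction of $\phi$. In the comma category over $(J',x')$, the objects with interval $H$ form the subcategory $\cM_{\phi'/x'}$. It is reflective, via $x\mapsto x|_H$, and hence cofinal. Thus
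\[(\phi_!\Phi)(J',x')\simeq\colim_{\cM_{\phi'/x'}}\Phi.\]
If $\Phi\in\hM$, then the comparison map \eqref{eq:square} for $\phi_!\Phi$ is an instance of the map in the definition of admissibility. So $\phi_!$ preserves $\hM$, and $\hM\to\Dop$ is a cocartesian fibration. For inert $\phi$, the formula shows that $\phi_!$ is restriction along $\tM_m\subseteq\tM_n$.

We have $\hM_n\simeq\Fun(\cL_n,\cS)$, and $\cL_n$ is the pullback of $\cM\to\Dop$ to a zigzag. The zigzag is the pushout in $\infty$-categories of $n$ spans along their endpoints, so (F4) gives the Segal condition for $\hM$. By (F4) again, a functor on $\cL_1$ that extends $(F,G)$ is a functor $\cM_1\to\cS$ with a map to $x\mapsto F(x|_{\{0\}})\times G(x|_{\{1\}})$. This is the same as a functor $\cM_{1,F,G}\to\cS$.

Finally, a functor $\cO\to\hM$ over $\Dop$ is a functor $\cO\times_{\Dop}\tM\to\cS$ that is terminal on empty intervals and satisfies \eqref{eq:square} in each fibre over $\cO$. It preserves inert morphisms if and only if it inverts the maps $(o,J,x)\to(o|_I,J,x)$ for all nonempty intervals $J\subseteq I\subseteq[n]$. By two-out-of-three, it is enough to require this for $I=J$, that is, for the maps $\eta_z$. By Lemma~\ref{lem:reflect} and (F3), the algebras are therefore the right Kan extensions of those functors on $\cO\times_{\Dop}\cM$ that satisfy \eqref{eq:square}. These are the Segal functors.
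\end{proof}

\end{document}
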